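# Reversed-norm dispersive estimates for the wave equation in ℝ³ without Wiener's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beceanu and Goldberg proved dispersive estimates in reversed space-time norms for the wave equation in $\mathbb R^3$ with a large, scaling-critical Kato potential. Their proof rests on an operator-valued Wiener inversion theorem. We prove their theorem in full without any form of Wiener's theorem. The perturbed resolvent is automatically Lipschitz in the frequency, and one Neumann series then reduces the problem to Plancherel's theorem. The same argument gives their later pointwise bound for the sine propagator.

## 1. Introduction

### The theorem

On $\mathbb R^3$ put
$$G(x,y)=\frac1{4\pi|x-y|},\qquad Gh(x)=\int G(x,y)h(y)\,dy,\qquad \|h\|_{\mathcal K}=4\pi\sup_x G|h|(x).$$
Let $\mathcal K$ be the space defined by this norm and $\mathcal K^*$ its dual. Let $\mathcal K_0$ be the closure in $\mathcal K$ of the bounded, compactly supported functions.

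**Standing hypothesis.** $V\in\mathcal K_0$ is real, and $H=-\Delta+V$ has no eigenvalue in $[0,\infty)$ and no resonance at zero.

At zero this means that $u+GVu=0$ has no nonzero solution with $\langle x\rangle^{-s}u\in L^2$ for all $s>1/2$. Implicit constants depend only on $V$. Let $P_c$ be the projection onto the continuous spectrum, and write
$$S(t)=\frac{\sin(t\sqrt H)}{\sqrt H}P_c,\qquad C(t)=\cos(t\sqrt H)P_c,\qquad D(t)=\frac{\cos(t\sqrt H)}{H}P_c .$$
Put $(S*F)(t)=\int_{t'<t}S(t-t')F(t')\,dt'$, and define $D*F$ likewise.

**Theorem 1** ([1, Theorem 1]).

**(a)** *Let $(u,p,g)$ be one of the triples*
$$(Sf,\,1,\,f),\qquad (Sf,\,\infty,\,\nabla f),\qquad (Cf,\,1,\,\nabla f),\qquad (Cf,\,\infty,\,\Delta f),$$
*with $f\in L^2$ in the last three. Then*
$$\|u\|_{L^\infty_xL^p_t}\lesssim\|g\|_{\mathcal K},\qquad \|u\|_{\mathcal K^*_xL^p_t}+\|tu\|_{L^\infty_xL^p_t}\lesssim\|g\|_1 .$$
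*In particular, $\|S(t)f\|_\infty\lesssim|t|^{-1}\|\nabla f\|_1$ and $\|C(t)f\|_\infty\lesssim|t|^{-1}\|\Delta f\|_1$.*

**(b)** *For $f\in\dot W^{1,1}$ we have $\|f\|_{\mathcal K}\lesssim\|\nabla f\|_1$. For $f\in L^2$,*
$$\|Cf\|_{L^\infty_xL^1_t}+\|Sf\|_{L^\infty_{x,t}}\lesssim\|\Delta f\|_1 .$$

**(c)** *The tail $J(t,x)=\int_{|t|}^\infty|S(s)f(x)|\,ds$ satisfies*
$$\|J\|_{L^\infty_xL^1_t}+\|tJ\|_{L^\infty_{x,t}}\lesssim\|f\|_1 .$$

**(d)** *For $1\le p\le\infty$,*
$$\|S*F\|_{\mathcal K^*_xL^p_t}+\|D*F\|_{L^\infty_xL^p_t}\lesssim\|F\|_{L^1_xL^p_t},\qquad \|S*F\|_{L^\infty_xL^p_t}\lesssim\|F\|_{\mathcal K_xL^p_t},$$
$$\|D*F\|_{\mathcal K^*_xL^\infty_t}\lesssim\|F\|_{L^1_{x,t}},\qquad \|D*F\|_{L^\infty_{x,t}}\lesssim\|F\|_{\mathcal K_xL^1_t}.$$

*Throughout, $\mathcal K^*$ may be replaced by $L^{3,\infty}$.*

This is the complete list of estimates in [1, Theorem 1], regrouped. In (c), [1] writes the lower limit as $t$; this must be read with $t>0$, even when $V=0$. For rough $F$, the operators in (d) act through their integral kernels, which Lemma 6 identifies.

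### Previous work

Rodnianski and Schlag [11] proved dispersive estimates for $\|V\|_{\mathcal K}<4\pi$ by summing the Born series. D'Ancona and Pierfelice [6] treated the wave equation for large Kato potentials with small negative part. For general $V\in\mathcal K_0$, every proof known to me depends on the operator-valued Wiener theorem introduced by Beceanu [5] and developed in [1–4].

The proof of Theorem 1 in [1] inverts $I+VR_0$ in a Banach algebra of kernels, where $R_0$ is the free resolvent. It constructs an inverse near each frequency and near infinity, and patches these by a partition of unity. It also uses:

- the Kenig–Ruiz–Sogge inequality, to prove translation continuity of the kernel of $(VR_0)^{10}$;
- a result of Goldberg and Schlag [9], to exclude embedded resonances;
- the equivalence of norms of $Hf$ and $\Delta f$.

Later, Beceanu and Goldberg [3, Theorem 2.1] proved the pointwise bound $\int|S(t)(x,y)|\,dt\lesssim|x-y|^{-1}$. This required applying the Wiener theorem in a family of weighted spaces, and a further argument for uniformity in the weight.

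### What is new

The contribution here is the proof, which uses none of the tools just listed and no result of [1–5]. For $\operatorname{Im}k\ge0$, let $R_0(k)$ be the operator with kernel $e^{ik|x-y|}G(x,y)$. We prove the following directly.

**Theorem 2.** *For real $\lambda$, the operator $R(\lambda)=R_0(\lambda)(I+VR_0(\lambda))^{-1}$ is well defined on $L^1\cap\mathcal K$. Its kernel is $\int_{\mathbb R}e^{i\lambda t}\mu_{x,y}(dt)$, for measures $\mu_{x,y}$ whose total variations satisfy*
$$\|\mu_{x,y}\|\lesssim G(x,y),\qquad \|t\,\mu_{x,y}\|\lesssim1\qquad\text{for a.e. }(x,y).$$

For a critical potential one expects no rate of continuity for $\lambda\mapsto(I+VR_0(\lambda))^{-1}$, which suggests using Wiener's theorem. But $R(\lambda)$ itself is Lipschitz. Identity (8) below expresses $R$ through a convergent Born series and one localized copy of $R$. That copy lies in $H^1(\mathbb R_\lambda)$, so its Fourier transform is integrable. No frequency cutoffs are needed.

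The individual ingredients are familiar. The Born series estimate is that of [11], combined with the classical inequality (3), which is also used in [3]. Approximating $V$ and applying the Fredholm alternative is standard [2, 6, 8, 10]. The derivative formula (7) appears in [2], where it is combined with Wiener's theorem. Lemma 3 is the usual argument from Huygens' principle [7, §3.1]. The idea of transferring free estimates in Section 4 comes from [1].

### Standard facts

We use Kirchhoff's formula, Stone's formula, Plancherel's theorem for Hilbert-space-valued functions, and the Fredholm alternative in this form: if $T$ is bounded, $T^2$ is compact and $I+T$ is injective, then $I+T$ is invertible.

We also use the usual construction of $H$ (see [12]). Schur's test gives $\int|U||u|^2\le\|U\|_{\mathcal K}\|\nabla u\|_2^2$, so $V$ is form-compact relative to $-\Delta$. Hence $H$ is self-adjoint on $\{u\in H^1:-\Delta u+Vu\in L^2\}$, with essential spectrum $[0,\infty)$. Under our hypothesis, $P_c=1_{(0,\infty)}(H)$. The same inequality and Cauchy–Schwarz give $L^1\cap\mathcal K\subset H^{-1}$.

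Finally, we record three elementary bounds, dropping factors of $4\pi$:
$$|R_0(k;x,y)|\le G(x,y),\qquad |R_0(k;x,y)-R_0(k';x,y)|\le|k-k'|,\tag{1}$$
$$\|U\,Gh\|_1\le\|U\|_{\mathcal K}\|h\|_1,\qquad \|U\,Gh\|_{\mathcal K}\le\|U\|_{\mathcal K}\|h\|_{\mathcal K},\tag{2}$$
$$\int G(x,z)|U(z)|G(z,y)\,dz\le\|U\|_{\mathcal K}\,G(x,y).\tag{3}$$
The last holds because the triangle inequality gives $G(x,z)G(z,y)\le G(x,y)\big(G(x,z)+G(z,y)\big)$.

## 2. The resolvent is bounded and Lipschitz

We work in the space $Y=L^1\cap\mathcal K$, with the sum of the two norms. By (1) and (2), $R_0(k):Y\to L^\infty$ is bounded and Lipschitz in $k$, and $\|UR_0(k)\|_{Y\to Y}\le\|U\|_{\mathcal K}$. We often omit the frequency variable.

Fix a bounded function $W$, supported in a ball $\Omega$, such that
$$\|V-W\|_{\mathcal K}\big(\|V\|_{\mathcal K}+\|W\|_{\mathcal K}\big)\le\tfrac12 .$$
Set
$$T=VR_0,\qquad Q=WR_0W,\qquad E=(V-W)R_0VR_0+WR_0(V-W)R_0 .$$
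Then
$$T^2=E+QR_0,\qquad \|E\|_{Y\to Y}\le\tfrac12.\tag{4}$$
We also have
$$\|G(x,\cdot)\|_{L^2(\Omega)}\lesssim\langle x\rangle^{-1}.\tag{5}$$
Thus $L^2(\Omega)\subset Y$, and every bounded operator $Y\to L^\infty$ acts boundedly on $L^2(\Omega)$ by restriction.

**Lemma 3.** *On $L^2(\Omega)$, the family $Q(\lambda)$, $\lambda\in\mathbb R$, is bounded and Lipschitz in Hilbert–Schmidt norm. Its operator norm is $O(\langle\lambda\rangle^{-1})$.*

*Proof.* The first claim follows from (1) and (5). For the second, take $d>\operatorname{diam}\Omega$. Polar coordinates and Kirchhoff's formula give
$$Q(\lambda)=\int_0^d e^{i\lambda t}\,W\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}}W\,dt .$$
The integrand vanishes at both endpoints, and $\|\cos(t\sqrt{-\Delta})\|_{2\to2}\le1$. One integration by parts gives $|\lambda|\,\|Q(\lambda)\|\le d\|W\|_\infty^2$. ∎

**Lemma 4.** *For every real $\lambda$, the inverse $B(\lambda)=(I+T(\lambda))^{-1}$ exists on $Y$. It is norm continuous and uniformly bounded in $\lambda$. With $R=R_0B$ and $f\in C_c^\infty$, we have $(H-\lambda^2-i\varepsilon)^{-1}f\to R(\lambda)f$ in $L^\infty$ as $\varepsilon\downarrow0$, locally uniformly in $\lambda>0$.*

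*Proof.* The operator $QR_0$ is compact on $Y$ by Lemma 3, and $WR_0(k)$ is norm continuous in $k$. Both facts hold for every bounded, compactly supported $W$. By approximation, $T(\lambda)^2$ is compact and $T(k)$ is norm continuous on $\operatorname{Im}k\ge0$.

To prove injectivity, suppose that $\phi\in Y$ and $\phi+T(\lambda)\phi=0$. Put $u=R_0(\lambda)\phi\in L^\infty$, so that $\phi=-Vu$. It suffices to show that $u=0$.

If $\lambda=0$, then $u+GVu=0$. For $s>1/2$ we have $\sup_y\|\langle\cdot\rangle^{-s}G(\cdot,y)\|_2<\infty$, so $\langle x\rangle^{-s}u\in L^2$. Hence $u=0$ by hypothesis.

If $\lambda\ne0$, put $u_\varepsilon=R_0(\lambda+i\varepsilon)\phi$. This lies in $H^1$ because $\phi\in H^{-1}$. Pair the equation $(-\Delta-(\lambda+i\varepsilon)^2)u_\varepsilon=\phi$ with $u_\varepsilon$, and note that $\int\bar\phi u=-\int V|u|^2$ is real. By (1),
$$2|\lambda|\varepsilon\|u_\varepsilon\|_2^2=\Big|\operatorname{Im}\int\bar\phi\,u_\varepsilon\Big|=\Big|\operatorname{Im}\int\bar\phi\,(u_\varepsilon-u)\Big|\le\varepsilon\|\phi\|_1^2 .$$
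Fatou's lemma gives $u\in L^2$. Then $-\Delta u=\lambda^2u+\phi\in H^{-1}$, so $u\in H^1$ and $Hu=\lambda^2u$. Again $u=0$ by hypothesis.

By the Fredholm alternative, $B(k)$ exists for real $k$. It therefore exists and is continuous on a neighbourhood of $\mathbb R$ in the closed upper half-plane. By (4) and Lemma 3, $\|T(\lambda)^2\|\le3/4$ for large $|\lambda|$. There $B=(I-T)(I-T^2)^{-1}$, so $B$ is bounded on $\mathbb R$.

Finally, let $k$ lie in that neighbourhood and in the open first quadrant. Then $u=R_0(k)B(k)f$ belongs to $H^1$ and solves $(-\Delta+V-k^2)u=f$. Thus $u=(H-k^2)^{-1}f$, and the last claim follows by continuity. ∎

The definitions give
$$B=I-VR,\qquad R=R_0-RVR_0.\tag{6}$$
From now on, $\langle f,g\rangle=\int fg$ denotes the bilinear pairing.

**Lemma 5.** *The operator $R(\lambda)$ is symmetric for this pairing. As an operator on $L^2(\Omega)$, it is bounded and Lipschitz in $\lambda\in\mathbb R$. For $f,g\in Y$,*
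$$\frac d{d\lambda}\langle Rf,g\rangle=\big\langle(I-RV)\,R_0'\,(I-VR)f,\;g\big\rangle,\tag{7}$$
*where $R_0'$ has kernel $\frac i{4\pi}e^{i\lambda|x-y|}$.*

*Proof.* Let $\phi=B(\lambda)f$, $\psi=B(\lambda')g$, $u=R_0(\lambda)\phi$ and $v=R_0(\lambda')\psi$. Then $f=\phi+Vu$ and $g=\psi+Vv$. The terms containing $V$ cancel in the following difference:
$$\begin{aligned}\langle R(\lambda)f,g\rangle-\langle f,R(\lambda')g\rangle&=\langle u,\psi+Vv\rangle-\langle\phi+Vu,v\rangle\\&=\big\langle(R_0(\lambda)-R_0(\lambda'))\phi,\psi\big\rangle .\end{aligned}$$
Taking $\lambda'=\lambda$ gives the symmetry. By (1) and Lemma 4, the right side is $O(|\lambda-\lambda'|\,\|f\|_Y\|g\|_Y)$, which gives the Lipschitz bound. Boundedness follows from Lemma 4.

Now divide by $\lambda-\lambda'$ and let $\lambda'\to\lambda$. By dominated convergence and the continuity of $B$, the limit is $\langle R_0'Bf,Bg\rangle$. By (6) and symmetry, this is (7). ∎

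## 3. Proof of Theorem 2

Let $\mathcal X$ be the Banach space of families $A(\lambda)$ with kernels $\int e^{i\lambda t}\alpha_{x,y}(dt)$, where the complex measures $\alpha_{x,y}$ depend measurably on $(x,y)$ and
$$\|A\|_{\mathcal X}=\operatorname*{ess\,sup}_{x,y}\frac{\|\alpha_{x,y}\|}{G(x,y)}<\infty .$$
This norm dominates $\sup_\lambda\|A(\lambda)\|_{Y\to L^\infty}$. The family $R_0$ corresponds to $G(x,y)\delta_{|x-y|}$, so $\|R_0\|_{\mathcal X}=1$. Multiplying Fourier transforms convolves the measures, so (3) gives
$$\|A_1UA_2\|_{\mathcal X}\le\|U\|_{\mathcal K}\|A_1\|_{\mathcal X}\|A_2\|_{\mathcal X}.$$
The first bound of Theorem 2 says that $R\in\mathcal X$.

**Step 1: one Neumann series.** The product inequality gives $\|AE\|_{\mathcal X}\le\frac12\|A\|_{\mathcal X}$. Therefore
$$\Gamma:=R_0(I-E)^{-1}=\sum_{n\ge0}R_0E^n\in\mathcal X,\qquad\|\Gamma\|_{\mathcal X}\le2 .$$
By (4), $I-E=I-T^2+QR_0$. Multiplying by $B$ on the right or on the left gives
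$$(I-E)B=I-T+QR,\qquad B(I-E)=I-T+BQR_0 .$$
Solve each equation for the $B$ on its left side, and apply $R_0$:
$$R=\Gamma\,(I-VR_0+QR),\qquad R=(I-R_0V+RQ)\,\Gamma .$$
Substituting the second formula into the first, we obtain
$$\boxed{\,R=\Gamma-\Gamma VR_0+\Gamma Q\Gamma-\Gamma QR_0V\Gamma+\Gamma\,(QRQ)\,\Gamma.\,}\tag{8}$$
Since $Q=WR_0W$, the first four terms lie in $\mathcal X$ by the product inequality.

**Step 2: Plancherel.** Consider $Z=QRQ$ on $L^2(\Omega)$. By Lemmas 3 and 5, for $|h|\le1$,
$$\|Z(\lambda)\|_{HS}\lesssim\langle\lambda\rangle^{-1},\qquad \|Z(\lambda+h)-Z(\lambda)\|_{HS}\lesssim|h|\,\langle\lambda\rangle^{-1}.$$
Indeed, each of the three terms in the product rule for the difference contains an undifferenced factor $Q$. Estimate that factor in operator norm, which gives the decay, and the other outer factor in Hilbert–Schmidt norm.

Thus the kernel of $Z$ belongs to $H^1(\mathbb R;L^2(\Omega\times\Omega))$. By Plancherel's theorem and Cauchy–Schwarz, it equals $\int e^{i\lambda t}\Phi(t,z,z')\,dt$, where
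$$\int\|\Phi(t)\|_{L^2(\Omega\times\Omega)}\,dt\lesssim\Big(\int(1+t^2)\|\Phi(t)\|^2_{L^2(\Omega\times\Omega)}\,dt\Big)^{1/2}<\infty .$$
The representation holds for every $\lambda$, since both sides are continuous. Hence the kernel of $\Gamma Z\Gamma$ is the Fourier transform of a measure of total variation at most
$$4\iiint G(x,z)\,|\Phi(t,z,z')|\,G(z',y)\,dz\,dz'\,dt\lesssim\frac1{\langle x\rangle\langle y\rangle}\le\frac1{|x-y|}.$$
Here we used Cauchy–Schwarz and (5). So $\Gamma Z\Gamma\in\mathcal X$, and (8) gives $R\in\mathcal X$.

**Step 3: the time weight.** The kernel of $R_0'$ is the Fourier transform of a measure of total variation $1/4\pi$. Since $R\in\mathcal X$, the kernel of $(I-RV)R_0'(I-VR)$ is the Fourier transform of measures $\nu_{x,y}$ with
$$\|\nu_{x,y}\|\lesssim\big(1+G|V|(x)\big)\big(1+G|V|(y)\big)\lesssim1 .$$
By (7) and Fourier uniqueness, $it\,\mu_{x,y}$ and $\nu_{x,y}$ agree when integrated against any product $a(t)g(x)f(y)$ of test functions. They therefore agree for a.e. $(x,y)$. ∎

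## 4. Proof of Theorem 1

### The kernels

Put $\sigma_{x,y}(dt)=\mu_{x,y}(dt)-\mu_{x,y}(-dt)$. These measures obey both bounds of Theorem 2.

**Lemma 6.** *For $f,g\in C_c^\infty$,*
$$\langle S(t)f,g\rangle\,dt=\iint\sigma_{x,y}(dt)\,f(y)g(x)\,dy\,dx,$$
$$\langle D(t)f,g\rangle=\iint\sigma_{x,y}\big((|t|,\infty)\big)f(y)g(x)\,dy\,dx .$$

*Proof.* All these forms are symmetric, so we may take $f=g$ real. Let $r(\lambda)=\langle R(\lambda)f,f\rangle$. Since $V$ is real, $r(-\lambda)=\overline{r(\lambda)}$. Since $r$ is Lipschitz, it follows that $\operatorname{Im}r(\lambda)=O(|\lambda|)$.

By Lemma 4 and Stone's formula, the spectral measure of $\sqrt H$ for the vector $P_cf$ is $\frac2\pi\lambda\operatorname{Im}r(\lambda)\,d\lambda$ on $(0,\infty)$. This measure is finite. Hence $\operatorname{Im}r$ and $\lambda^{-1}\operatorname{Im}r$ are integrable, and
$$\langle S(t)f,f\rangle=\frac2\pi\int_0^\infty\sin(t\lambda)\operatorname{Im}r(\lambda)\,d\lambda=\frac1{2\pi}\int_{\mathbb R}e^{-it\lambda}\big(r(\lambda)-r(-\lambda)\big)\,d\lambda .$$
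Fourier inversion gives the first formula. Next,
$$\langle D(t)f,f\rangle=\frac2\pi\int_0^\infty\cos(t\lambda)\,\frac{\operatorname{Im}r(\lambda)}\lambda\,d\lambda .$$
This function is even, has derivative $-\langle S(t)f,f\rangle$, and vanishes at infinity by the Riemann–Lebesgue lemma. The second formula follows. ∎

Write $|v|_p(x)=\|v(\cdot,x)\|_{L^p_t}$. We will prove pointwise bounds in $x$ and convert them to norm bounds using
$$\|Gh\|_\infty\le\|h\|_{\mathcal K},\qquad \|Gh\|_{\mathcal K^*}+\|Gh\|_{L^{3,\infty}}\lesssim\|h\|_1 .\tag{9}$$
The $\mathcal K^*$ bound is the first inequality in (2).

### Part (d)

By Lemma 6, the kernel of $D$ has $L^\infty_t$ norm at most $\|\sigma_{x,y}\|\lesssim G(x,y)$, and $L^1_t$ norm at most $\|t\sigma_{x,y}\|\lesssim1$. Young's inequality in $t$ gives
$$|S*F|_p\lesssim G(|F|_p),\qquad |D*F|_\infty\lesssim G(|F|_1),\qquad |D*F|_p\lesssim\|F\|_{L^1_xL^p_t}.$$
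Together with (9), this is (d).

### Parts (a)–(c)

By (9), part (a) follows if each of the four triples satisfies
$$|u|_p\lesssim G|g|,\qquad |tu|_p\lesssim\|g\|_1\qquad\text{for a.e. }x.\tag{10}$$
We check this for free waves and then transfer it to $H$.

**Free waves.** Let $M_th(x)$ be the mean of $h$ over the sphere of radius $t$ about $x$. For $h\ge0$,
$$\int_0^\infty t\,M_th\,dt=Gh,\qquad\int_0^\infty t^2M_th\,dt=\frac{\|h\|_1}{4\pi}.\tag{11}$$
Let $u_0=1_{t>0}\,tM_tf$ be the forward free wave with data $(0,f)$.

Suppose first that $f\in H^\infty=\bigcap_mH^m$. Then $f$ vanishes at infinity and $u_0$ is continuous. Both $u_0$ and $\partial_tu_0$ are bounded, because $(1+|\xi|^{-1})\hat f\in L^1$. For $t>0$,
$$|u_0|\le tM_t|f|\le t\int_t^\infty M_s|\nabla f|\,ds,\tag{12}$$
$$|\partial_tu_0|\le tM_t|\nabla f|+\int_t^\infty M_s|\nabla f|\,ds,\tag{13}$$
$$|\partial_tu_0|\le\int_t^\infty s\,M_s|\Delta f|\,ds .\tag{14}$$
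Inequalities (12) and (13) follow by integrating $\nabla f$ along rays and using the product rule. For (14), use $\partial_t^2u_0=tM_t\Delta f$. If the right side of (14) is finite, then $\partial_tu_0$ has a limit as $t\to\infty$, and this limit is zero because $u_0$ is bounded.

Now integrate or take the supremum in $t$, and apply (11). The two inequalities in (12) give (10) for $(u_0,1,f)$ and $(u_0,\infty,\nabla f)$. Inequality (13) gives it for $(\partial_tu_0,1,\nabla f)$, and (14) gives it for $(\partial_tu_0,\infty,\Delta f)$. Integrating (14) also gives
$$|u_0|_\infty\le|\partial_tu_0|_1\le\|\Delta f\|_1 .\tag{15}$$
Integrating the second inequality in (12) gives $\|f\|_{\mathcal K}\le\frac12\|\nabla f\|_1$, which extends to $\dot W^{1,1}$ by density.

**Transfer to $H$.** Define
$$\mathcal Av(t,x)=v(t,x)-\iint V(y)\,v(t-s,y)\,\mu_{x,y}(ds)\,dy .$$
By Theorem 2, Young's inequality and the splitting $t=(t-s)+s$,
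$$|\mathcal Av|_p\lesssim|v|_p+G\big(|V|\,|v|_p\big),$$
$$|t\mathcal Av|_p\lesssim|tv|_p+G\big(|V|\,|tv|_p\big)+\big\|V\,|v|_p\big\|_1 .$$
Thus $\mathcal A$ is bounded on $L^\infty_xL^p_t$. By (2) and (3), it also preserves the pair of bounds (10).

For $f\in C_c^\infty$ we have $\int e^{i\lambda t}u_0\,dt=R_0f$. Hence (6) gives $\int e^{i\lambda t}\mathcal Au_0\,dt=Rf$, and Lemma 6 yields
$$S(t)f=(\mathcal Au_0)(t)-(\mathcal Au_0)(-t).$$
This identity extends by continuity to all $f\in L^2$, since $\|u_0\|_{L^\infty_xL^2_t}\le\|f\|_2$ by Cauchy–Schwarz and (11).

For $f\in H^\infty$, the functions $u_0$ and $\partial_tu_0$ are bounded. Fubini's theorem then lets us differentiate in the sense of distributions:
$$C(t)f=(\mathcal A\partial_tu_0)(t)+(\mathcal A\partial_tu_0)(-t).$$
So for $f\in H^\infty$, the free bounds give (10) for all four triples, and (15) gives the rest of (b).

**General data.** For $f\in L^2$, apply these bounds to $f*\rho_\varepsilon\in H^\infty$, where $\rho_\varepsilon\ge0$ is a radial mollifier. Mollification does not increase $\|g\|_1$. It does not increase $G|g|$ either, because $G$ is superharmonic. The solutions converge in $L^2_{\rm loc}(\mathbb R^{1+3})$, hence a.e. along a subsequence. Fatou's lemma gives (10) and (b) for $f$, whether $g$ is a function or a measure. The fixed-time bounds in (a) hold for every $t\ne0$, since the solutions are continuous in $t$ with values in $L^2$.

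For the first triple, this argument applies to every function or measure $f\in H^{-1}$, because $S(t):H^{-1}\to L^2$ is bounded locally uniformly in $t$. Any $f$ in $L^1$ or $\mathcal K$, including a Kato measure, has truncations $f_n\in H^{-1}$ with $|f_n|\le|f|$ and $G|f-f_n|\to0$ a.e. By (10), $Sf_n(\cdot,x)$ converges in $L^1_t$ for a.e. $x$. The limit defines $Sf$ and satisfies (10). This completes (a) and (b).

Finally, $|J|_1\le2\,|tSf|_1$ by Fubini's theorem, and $|tJ|_\infty\le|tSf|_1$. So (c) follows from (a). ∎

## 5. Two further consequences

**The pointwise bound of [3].** Theorem 2 and Lemma 6 give
$$\int_{\mathbb R}\big(|t|+|x-y|\big)\,|S(t)(x,y)|\,dt\lesssim1\qquad\text{for a.e. }(x,y),$$
where the integral is taken in the sense of total variation. This contains [3, Theorem 2.1].

**The Schrödinger estimate of [2].** For $\operatorname{Re}z>0$, the Fourier transform of the Gaussian gives
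$$e^{-zH}P_c=\frac1{4\sqrt\pi\,z^{3/2}}\int_{\mathbb R}e^{-s^2/4z}\,s\,S(s)\,ds .$$
Since $|e^{-s^2/4z}|\le1$, Theorem 1(a) yields $\|e^{-zH}P_cf\|_\infty\lesssim|z|^{-3/2}\|f\|_1$ for $f\in L^1\cap L^2$. Letting $z\to it$, we obtain $\|e^{-itH}P_cf\|_\infty\lesssim|t|^{-3/2}\|f\|_1$, again without Wiener's theorem.
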